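\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{cons}[Def]{Construction}
\newtheorem{rem}[Def]{Remark}

\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\renewcommand{\O}{\mathsf O}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Id}{\operatorname{I}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\dd}{\mathrm d}
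\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\scal}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title[Short proofs for convex sets with continuous symmetries]{Short proofs of two results on convex sets with continuous symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettiol, Kummer, and Mendes showed that a spectrahedron invariant under a compact group is the solution set of an equivariant linear matrix inequality. We give a one-page proof by an explicit formula. It uses Haar measure and the identity $M\adj(M)=\det(M)\Id$, and no algebraic geometry. We also shorten the proof of their theorem on invariant convex sets in polar representations.
\end{abstract}
\maketitle

\section{Introduction}

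Given an affine-linear map $M\colon\R^n\to\Sym^2(\R^d)$ with values in the symmetric $d\times d$ matrices, the set
\[
S=\{x\in\R^n: M(x)\succeq0\}
\]
on which $M$ is positive-semidefinite is called a \emph{spectrahedron}. Such sets are the feasible regions of semidefinite programs; see \cite{NP23} for an introduction.

A symmetry of $S$ need not be a symmetry of $M$. If the symmetry group $\G$ is finite, this is remedied by passing to the block-diagonal matrix $\bigoplus_{g\in\G}M(gx)$, see \cite[\S2]{Kum21}. For continuous groups the same recipe produces an operator of infinite size. The first main result of Bettiol, Kummer, and Mendes \cite{BKM25} is that finite size can still be achieved:

\begin{mainthm}\label{thm:A}
Let a compact Lie group $\G$ act orthogonally on $\R^n$. Every $\G$-invariant spectrahedron $S\subset\R^n$ has the form $\{x\in\R^n:\overline M(x)\succeq0\}$, where $\overline M\colon\R^n\to\Sym^2(V)$ is affine-linear and $\G$-equivariant, and $V$ is a finite-dimensional orthogonal $\G$-representation.
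\end{mainthm}

Our main purpose is to give an elementary proof of this theorem. The only earlier proof we know is that of \cite{BKM25}, and we take two ideas from it: to integrate $M(gx)$ against test functions on $\G$, and to obtain these functions from the adjugate matrix $\adj M$. The difficulty is that $\adj M$ may vanish on the boundary of $S$. In \cite{BKM25}, it is overcome by applying $\adj M$ to a generic vector and dividing by suitable powers of the irreducible factors of the defining polynomial of $S$. This requires the Helton--Vinnikov theory of algebraic interiors and rigid convexity \cite{HV07}, a result on the multiplicities of those factors in $\adj M$ \cite[Prop.~4]{Kum16}, and a Zariski-density argument.

We use instead the whole matrix $g\mapsto\adj M(gy)$ as a test function (Construction~\ref{con:adj}), and move $y$ to the boundary along a single segment. The only factor to remove is then a power of the parameter of the segment, and its exponent need not be known. Indeed, the product of $M$ with any multiple of $\adj M$ is a scalar matrix, this property passes to the limit, and a singular scalar matrix is zero (Proposition~\ref{prop:main}). None of the tools listed above is needed, and the size bound of \cite{BKM25} is retained (Remark~\ref{rem:size}).

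The second main result of \cite{BKM25} is independent of the first. Let $V$ be a polar representation of a compact Lie group $\K$, with section $\fa$ and Weyl group $W$, see Section~\ref{sec:polar}. The mutually inverse maps
\begin{equation}\label{eq:bij}
\cO\longmapsto\cO\cap\fa,\qquad S\longmapsto\K\cdot S
\end{equation}
match the $\K$-invariant sets $\cO\subset V$ with the $W$-invariant sets $S\subset\fa$.

\begin{mainthm}\label{thm:B}
Both maps in \eqref{eq:bij} preserve each of the following properties:
\begin{enumerate}[\rm (i)]
\item being convex and semi-algebraic;
\item being a spectrahedral shadow;
\item being rigidly convex.
\end{enumerate}
\end{mainthm}

Here our simplification is more modest. Parts (i) and (ii) are read off from one spectrahedron in $V\times\fa$. It is modeled on the one in \cite[Prop.~5.2]{BKM25}, which rests on the description of polar orbitopes by Kobert and Scheiderer \cite{KS22}; the case of symmetric matrices is due to Sanyal and Saunderson \cite{SS25}. Like \cite{BKM25,KS22}, we start from Dadok's classification. We then build the spectrahedron directly, from exterior powers of the adjoint representation. This avoids the comparison of complex and restricted fundamental weights in \cite{KS22}, as well as Kostant's Convexity Theorem and the results on invariant inequalities and on convex hulls of unions quoted in \cite{BKM25}. Our proof of (iii) is essentially the original one, and is included for completeness.

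Sections~\ref{sec:prelim} and \ref{sec:A} contain the entire proof of Theorem~\ref{thm:A}. Section~\ref{sec:polar} states the classical facts used for Theorem~\ref{thm:B}, whose proof occupies Section~\ref{sec:B}.

\section{Preliminaries on spectrahedra}\label{sec:prelim}

For a Euclidean space $V$, we regard elements of $\Sym^2(V)$ interchangeably as symmetric bilinear forms, quadratic forms, or self-adjoint operators. If $\G$ acts orthogonally on $\R^n$ and $V$, a map $\overline M\colon\R^n\to\Sym^2(V)$ is \emph{equivariant} if $\overline M(hx)(hv,hw)=\overline M(x)(v,w)$ for all $h\in\G$, $x\in\R^n$, and $v,w\in V$.

We write $\relint S$ for the interior of a convex set $S$ in its affine hull; it is nonempty whenever $S$ is. The following normalization is standard, cf.~\cite{RG95}.

\begin{lem}\label{lem:normal}
Let $S=\{x\in\R^n:M'(x)\succeq0\}$ be a nonempty spectrahedron with affine hull $A$, where $M'$ has size $d$. There is an affine-linear map $M\colon\R^n\to\Sym^2(\R^d)$ such that, for all $x\in A$,
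\begin{equation}\label{eq:normal}
M(x)\succeq0\iff x\in S,\qquad M(x)\succ0\iff x\in\relint S.
\end{equation}
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto $L=\bigcap_{x\in A}\ker M'(x)$, and set $M=M'+P$. For $x\in A$ we have $M(x)=\Id_L\oplus\, M'(x)|_{L^\perp}$, which gives the first equivalence. Suppose $u\in\relint S$ and $M'(u)v=0$. The affine function $v^TM'(x)v$ is nonnegative on $S$ and zero at $u$, so it vanishes on $S$. Hence $M'(x)v=0$ on $S$, and thus on $A$; that is, $v\in L$. Therefore $M(u)\succ0$. The remaining implication holds because positive-definiteness is an open condition.
\end{proof}

\section{Equivariant descriptions from the adjugate}\label{sec:A}

Let $S\subset\R^n$ be a nonempty $\G$-invariant spectrahedron, and take $A$ and $M$ as in Lemma~\ref{lem:normal}. The sets $A$ and $\relint S$ are also $\G$-invariant. Let $\mu$ be the Haar probability measure of $\G$.

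\begin{cons}\label{con:adj}
For $y\in A$, define the continuous function
\[
\Phi_y\colon\G\to\R^{d\times d},\qquad \Phi_y(g)=\adj M(gy),
\]
and let $F=\operatorname{span}\{\Phi_y:y\in A\}$. This space is finite-dimensional, because $\Phi_y$ is a polynomial in $y$ of degree less than $d$, whose coefficients are functions on $\G$. For $x\in\R^n$, define $Q_x\in\Sym^2(F)$ by
\begin{equation}\label{eq:Q}
Q_x(\Phi,\Psi)=\int_\G\tr\big(\Phi(g)^T\,M(gx)\,\Psi(g)\big)\;\dd\mu(g).
\end{equation}
The action $(h\Phi)(g)=\Phi(gh)$ sends $\Phi_y$ to $\Phi_{hy}$, so it preserves $F$. The substitution $g\mapsto gh$ shows that it also preserves the inner product $\int_\G\tr(\Phi^T\Psi)\,\dd\mu$, and that $Q_{hx}(h\Phi,h\Psi)=Q_x(\Phi,\Psi)$. Thus $x\mapsto Q_x$ is an equivariant affine-linear map.
\end{cons}

\begin{prop}\label{prop:main}
A point $x\in A$ lies in $S$ if and only if $Q_x\succeq0$.
\end{prop}

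\begin{proof}
If $x\in S$, then $M(gx)\succeq0$ for all $g\in\G$, so $Q_x\succeq0$.

Let $x\in A\setminus S$, and choose $u\in\relint S$. The segment from $u$ to $x$ contains a point $z=(1-s)u+sx$ of $S\setminus\relint S$, where $0<s<1$. By invariance and \eqref{eq:normal}, for every $g\in\G$ the matrix $M(gu)$ is positive-definite and $M(gz)$ is singular.

Put $z_t=z+t(u-z)$. Then $t\mapsto\Phi_{z_t}$ is a polynomial with values in $F$, and it is not identically zero, since $\Phi_u\neq0$. Factor out the largest power of $t$ to write
\[
\Phi_{z_t}=t^k\,\Psi_t,
\]
where $\Psi_t$ is a polynomial with values in $F$ and $\Psi_0\neq0$. For $t\neq0$ and $g\in\G$,
\[
M(gz_t)\,\Psi_t(g)=t^{-k}\det\big(M(gz_t)\big)\Id_d
\]
is a scalar matrix. Its limit $M(gz)\Psi_0(g)$ as $t\to0$ is therefore scalar as well. It is also singular, because $M(gz)$ is, so it is zero. As this holds for all $g$,
\[
0=Q_z(\Psi_0,\Psi_0)=(1-s)\,Q_u(\Psi_0,\Psi_0)+s\,Q_x(\Psi_0,\Psi_0).
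\]
Now $Q_u(\Psi_0,\Psi_0)>0$, since $M(gu)\succ0$ for all $g$ and $\Psi_0$ is a nonzero continuous function. Hence $Q_x(\Psi_0,\Psi_0)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $S=\emptyset$, take $\overline M=-1$ on the trivial representation. If $A=\R^n$, take $V=F$ and $\overline M(x)=Q_x$. Otherwise, we add a block that cuts out $A$, as in \cite[Ex.~3.1]{BKM25}. Let $U\subset\R^n$ be the space of vectors normal to $A$, and let $\pi(x)\in U$ be $x$ minus its nearest point in $A$. The map $\pi$ is affine-linear and equivariant, hence so is the family of quadratic forms
\[
\overline M(x)\colon(\Phi,v,r)\longmapsto Q_x(\Phi,\Phi)+r\,\scal{\pi(x),v}
\]
on $V=F\oplus U\oplus\R$, where $\G$ acts trivially on $\R$. We have $\overline M(x)\succeq0$ if and only if $\pi(x)=0$ and $Q_x\succeq0$. By Proposition~\ref{prop:main}, this means $x\in S$.
\end{proof}

\begin{ex}
The unit disk is invariant under $\G=\O(2)$, and is described by
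\[
M(x)=\Id_2+D(x),\qquad D(x)=\begin{pmatrix}x_1&-x_2\\-x_2&-x_1\end{pmatrix}.
\]
Since $\adj M(y)=\Id_2-D(y)$, the functions $\Id_2$, $D(ge_1)$, $D(ge_2)$ form a basis of $F$. We have $\tr(D(x)D(y))=2\scal{x,y}$, while a product of an odd number of values of $D$ has trace zero. The integrands in \eqref{eq:Q} are thus constant, and
\[
Q_x=2\begin{pmatrix}1&x_1&x_2\\x_1&1&0\\x_2&0&1\end{pmatrix}.
\]
Up to scale, this is the description found in \cite[Ex.~3.7]{BKM25}.
\end{ex}

\begin{rem}\label{rem:size}
Counting monomials of degree less than $d$ gives $\dim F\le\binom{m+d-1}{m}$, where $m=\dim A$. If $S$ has interior points, $\overline M$ therefore has size at most $\binom{n+d-1}{n}$, as in \cite[Rem.~3.10]{BKM25}. If not, the extra block has size $n-m+1$.
\end{rem}

\section{Preliminaries on polar representations and rigid convexity}\label{sec:polar}

The material in this section is needed only for Theorem~\ref{thm:B}.

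\subsection{Polar representations}
An orthogonal representation $V$ of a compact Lie group $\K$ is \emph{polar} if some linear subspace $\fa$, called a \emph{section}, meets all orbits and is perpendicular to them wherever it does so. In particular, $\fa$ contains the space $\fz$ of $\K$-fixed vectors. The normalizer of $\fa$ acts on $\fa$ through a finite group $W$, the \emph{Weyl group}, and $(\K\cdot x)\cap\fa=W\cdot x$ for $x\in\fa$. The identity component $\K_0$ acts polarly with the same section, and its Weyl group is contained in $W$. We refer to \cite{Dad85,PT87} for these facts and for the following two theorems.

\emph{Chevalley Restriction Theorem} \cite[Thm.~4.12]{PT87}. Every $W$-invariant polynomial on $\fa$ extends to a $\K$-invariant polynomial on $V$.

\emph{Dadok's Theorem} \cite[Prop.~6]{Dad85}. If $\K$ is connected, there are a real semisimple Lie algebra with Cartan decomposition $\fg=\fk\oplus\fp$ and a linear identification $V=\fz\oplus\fp$, under which $\K$ has the same orbits as the connected group of automorphisms of $\fg$ with Lie algebra $\ad\fk$, acting trivially on $\fz$. The sections are the spaces $\fz\oplus\fa'$ with $\fa'\subset\fp$ maximal abelian.

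\subsection{Restricted roots}\label{sub:roots}
Suppose $\K$ is the group of automorphisms just described, and $\fa=\fz\oplus\fa'$. Give $\fg$ the inner product $-B(X,\theta Y)$, where $B$ is the Killing form and $\theta$ is the Cartan involution, and keep $\fz\perp\fp$. We use the following textbook facts, see \cite[Chaps.~II and VI]{Kna02}.

The operators $\ad y$, $y\in\fp$, are self-adjoint. Diagonalizing those with $y\in\fa'$ gives
\[
\fg=\fg_0\oplus\bigoplus_{\alpha\in\Sigma}\fg_\alpha,\qquad [\fg_\alpha,\fg_\beta]\subset\fg_{\alpha+\beta},
\]
where $\Sigma\subset\fa'$ is a root system and $\ad y$ acts on $\fg_\alpha$ by $\scal{\alpha,y}$. Choose simple roots $\alpha_1,\dots,\alpha_r$, and let $\omega_1,\dots,\omega_r$ be the dual basis of $\fa'$. The group $W$ is generated by the reflections in the hyperplanes $\alpha_j^\perp$, and it permutes $\Sigma$ preserving $\dim\fg_\alpha$. The chamber $C=\fz+\sum_i\R_{\geq0}\,\omega_i$ satisfies $W\cdot C=\fa$ and
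\begin{equation}\label{eq:chamber}
\scal{wv,y}\le\scal{v,y}\qquad\text{for all } v,y\in C,\ w\in W.
\end{equation}

\subsection{Shadows and rigidly convex sets}
A \emph{spectrahedral shadow} is the image of a spectrahedron under an affine-linear map. A polynomial $p$ is \emph{real zero} at $u$ if $p(u)>0$ and its restriction to every line through $u$ has only real roots. The \emph{rigidly convex} sets are those of the form
\begin{equation}\label{eq:rigid}
\cC_p(u)=\big\{x: p(u+t(x-u))\neq0\text{ for all }0\le t<1\big\}
\end{equation}
with $p$ real zero at $u$. Such a set is convex, and is the closure of the component of $\{p>0\}$ containing $u$. At each of its interior points $u'$, the polynomial $p$ is real zero and $\cC_p(u')=\cC_p(u)$; see \cite{Gar59,HV07}. The definition in \cite{BKM25} asks that a defining polynomial of minimal degree be real zero. It yields the same sets, since that polynomial divides $p$ \cite[Lemma~2.1]{HV07}.

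\section{Lifting convex sets from a section}\label{sec:B}

We first realize each $\scal{\omega_i,\cdot}$ as a largest eigenvalue, following the strategy of \cite{KS22}. The representations we use for this are classical; they come from Chevalley's device of replacing a subspace by its top exterior power.

\begin{lem}\label{lem:eigen}
In the setting of Section~\ref{sub:roots}, for each $i$ there are a Euclidean space $E_i$ and a linear map $\rho_i\colon V\to\Sym^2(E_i)$ such that the largest eigenvalue of $\rho_i(ky)$ is $\scal{\omega_i,y}$, for all $k\in\K$ and $y\in C$.
\end{lem}

\begin{proof}
Summing over the roots $\alpha$ with $\scal{\alpha,\omega_i}>0$, set
\[
\fu=\bigoplus\fg_\alpha,\qquad \delta=\sum(\dim\fg_\alpha)\,\alpha.
\]
For $j\neq i$, the reflection in $\alpha_j^\perp$ fixes $\omega_i$, hence fixes $\delta$. Thus $\delta=c\,\omega_i$ for some $c$, and $c>0$ because $\scal{\delta,\omega_i}>0$.

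Let $m=\dim\fu$, let $\rho$ be the representation of $\fg$ on $\wedge^m\fg$ induced by $\ad$, and let $E_i$ be the submodule generated by a nonzero $e\in\wedge^m\fu$. Both $\fg_0$ and the positive root spaces normalize $\fu$, so they preserve the line $\R e$, on which $y\in\fa'$ acts by $\scal{\delta,y}$. By the Poincar\'e--Birkhoff--Witt Theorem, $E_i$ is then spanned by the vectors
\[
\rho(X_1)\cdots\rho(X_l)\,e,\qquad l\ge0,\quad X_j\in\fg_{-\beta_j},\quad \beta_j\text{ a positive root}.
\]
An element $y\in C\cap\fa'$ multiplies such a vector by $\scal{\delta-\sum_j\beta_j,y}\le\scal{\delta,y}$, so its largest eigenvalue on $E_i$ is $c\scal{\omega_i,y}$. Being connected, $\K$ preserves $E_i$, and $\rho(ky)=k\rho(y)k^{-1}$. We may thus take $\rho_i=c^{-1}\rho(\cdot)|_{E_i}$ on $\fp$ and $\rho_i=0$ on $\fz$.
\end{proof}

\begin{prop}\label{prop:lift}
For every polar representation, there is a spectrahedron $N\subset V\times\fa$ such that each $W$-invariant convex set $S\subset\fa$ satisfies
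\begin{equation}\label{eq:lift}
\K\cdot S=\{y\in V:(y,x)\in N\text{ for some }x\in S\}.
\end{equation}
\end{prop}

\begin{proof}
The sets $\K\cdot S$ and $\K_0\cdot S$ coincide, as both are $\K_0$-invariant and meet $\fa$ in $S$. So we may assume that $\K$ is connected. Since the claim depends only on the orbits, Dadok's Theorem places us in the setting of Section~\ref{sub:roots}. Define
\[
N=\big\{(y,x)\in V\times\fa:\ y-x\perp\fz,\ \ \rho_i(y)\preceq\scal{\omega_i,x}\Id\ \text{ for }i=1,\dots,r\big\}.
\]
By Lemma~\ref{lem:eigen}, both sides of \eqref{eq:lift} are $\K$-invariant, so it suffices to compare them at points $y\in C$. For such $y$, the same lemma shows that $(y,x)\in N$ if and only if $\scal{v,y}\le\scal{v,x}$ for all $v\in C$.

If $y\in\K\cdot S$, then $y\in S$ and we can take $x=y$. Conversely, let $(y,x)\in N$ with $x\in S$. By \eqref{eq:chamber}, for all $v\in C$ and $w\in W$,
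\[
\scal{wv,y}\le\scal{v,y}\le\scal{v,x}=\scal{wv,wx}.
\]
Every vector in $\fa$ has the form $wv$, so no linear functional strictly separates $y$ from the polytope $\operatorname{conv}(W\cdot x)$. Hence $y\in\operatorname{conv}(W\cdot x)\subset S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Properties (i) and (ii) are preserved by products with vector spaces, by intersections with spectrahedra, and by linear maps; for (i), the last assertion is the Tarski--Seidenberg Theorem. They therefore pass from $\cO$ to $\cO\cap\fa$, and, by \eqref{eq:lift}, from $S$ to $\K\cdot S$.

For (iii), we follow \cite[Prop.~5.5]{BKM25}. Let $\cO$ be rigidly convex. Averaging an interior point over $\K$ gives an interior point $u\in\fz\subset\fa$. Writing $\cO=\cC_q(u)$, we see from \eqref{eq:rigid} that $\cO\cap\fa=\cC_{q|_\fa}(u)$.

Conversely, let $S\subset\fa$ be rigidly convex. Averaging over $W$, write $S=\cC_p(u)$ with $u$ fixed by $W$. The point $u$ is then fixed by $\K$. Indeed, $\scal{u,\cdot}|_\fa$ extends to a $\K$-invariant polynomial, whose linear part is $\scal{u',\cdot}$ for some $u'\in\fz\subset\fa$, and this forces $u'=u$. By \eqref{eq:rigid}, we may replace $p$ with $\prod_{w\in W}p\circ w$, so that $p$ extends to a $\K$-invariant polynomial $q$. For $x\in\fa$ and $k\in\K$,
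\[
q\big(u+t(kx-u)\big)=p\big(u+t(x-u)\big).
\]
Since $V=\K\cdot\fa$, it follows that $q$ is real zero at $u$ and $\cC_q(u)=\K\cdot S$.
\end{proof}

\end{document}
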